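\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\cf}{cf}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M}
\newcommand{\BbS}{\mathbb S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}

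\begin{document}

\title[Towers of iterations and mad families]{Towers of iterations and mad families:\\ $\fb<\fa<\fs$ without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{BF}, Brendle and Fischer used matrix iterations to make the splitting number $\fs$ arbitrarily larger than the bounding number $\fb$. To have the almost disjointness number $\fa$ above $\fb$ at the same time they needed a measurable cardinal below $\fb$, and they asked whether $\fb<\fa<\fs$ is consistent. We show that it is, relative to ZFC alone and with the least possible values: for every regular $\lambda>\aleph_2$ one can have $\fb=\aleph_1<\fa=\aleph_2<\fs=\fc=\lambda$. The proof rests on a compactness theorem for finite support iterations of Mathias forcing with ultrafilters. It yields existentially closed iterations, which can be amalgamated, and the final iteration is assembled generically from countable towers of these.
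\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sh84}, Shelah obtained the consistency of $\fb=\aleph_1<\fa=\fs=\aleph_2$. Here $\fb$ is the least size of an unbounded family in ${}^\omega\omega$, $\fs$ is the least size of a splitting family, and $\fa$ is the least size of an infinite maximal almost disjoint (mad) family. Brendle \cite{Br98} and Fischer and Stepr\=ans \cite{FS} moved the two inequalities to an arbitrary pair $\kappa<\kappa^+$ with $\kappa$ regular and uncountable. Wider gaps have come from two techniques. Template iterations, introduced by Shelah \cite{Sh04}, push $\fa$ far above $\fb$. They were used by Brendle \cite{Br03} to give $\fa$ countable cofinality, and by Fischer and T\"ornquist \cite{FT} to do the same for the least size $\fa_g$ of a maximal cofinitary group and for its relatives $\fa_p$ and $\fa_e$. In these models $\fb\geq\aleph_2$ and $\fs\leq\fb$. Matrix iterations, introduced by Blass and Shelah \cite{BS}, push $\fs$ far above $\fb$. With them Brendle and Fischer \cite{BF} obtained $\fb=\fa=\kappa<\fs=\lambda$, and also $\fb=\kappa<\fa=\fs=\lambda$ for $\kappa$ above a measurable cardinal.

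Since $\fb\leq\fa$, there are three ways in which the three cardinals could be pairwise distinct. One of them, $\fs<\fb<\fa$, holds in Shelah's template model; see also \cite{FM}. Brendle and Fischer asked about the other two, $\fb<\fa<\fs$ and $\fb<\fs<\fa$, and the questions are repeated in \cite{FM}. We answer the first one, using no large cardinals. Let $I=\{i<\omega_2:\cf(i)=\omega_1\}$.

\begin{theorem}\label{main}
Assume GCH and $\diamondsuit(I)$ (both hold in $L$). Let $\lambda>\aleph_2$ be regular. Then there is a cofinality preserving generic extension in which
$$\fb=\aleph_1<\fa=\aleph_2<\fs=\fc=\lambda.$$
\end{theorem}

For $\lambda=\aleph_3$ all three values are as small as they can be. Since $\fs\leq\non(\mathcal M)$, and $\non(\mathcal M)$ is a lower bound for $\fa_g$, $\fa_p$ and $\fa_e$ (see \cite{BSZ,FT}), the model also satisfies $\fb<\fa<\fa_g=\fa_p=\fa_e=\lambda$.

The forcing which adds the reals has a simple form. It first adds sets $A_d\subseteq\omega$, indexed by the vertices of a graph, so that adjacent vertices receive almost disjoint sets. It then diagonalizes $\lambda$ ultrafilters, one after the other. This gives $\fs=\lambda$ at once, and all the work lies in choosing the graph and the ultrafilters. The usual way of keeping $\fb=\aleph_1$ along such an iteration is to make it the top row of a matrix of height $\omega_1$. That is not available here, because it forces $\fa=\aleph_1$ (Proposition~\ref{p.matrix}).

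Instead we regard statements of the form ``this name belongs to the $\eta$-th ultrafilter'' as axioms, and prove a compactness theorem for them (Theorem~\ref{t.compact}). It gives existentially closed iterations. We then force with countable towers of closed iterations, indexed by subsets of $\omega_2$. The lower part of a tower can be extended arbitrarily while the upper part is carried along (Lemma~\ref{l.extend}). So a vertex at level $i\in I$ can be kept a limit of vertices that lie in different members of a given almost disjoint family of size $\aleph_1$, however long it takes for those members to appear. Such a vertex witnesses that the family is not maximal. A single fusion argument (Lemma~\ref{l.fusion}) shows that the towers add no reals, and produces both an unbounded family of size $\aleph_1$ and a mad family of size $\aleph_2$.

Several ingredients have a history. The graph forcing is a variant of Hechler's forcing for adding a mad family \cite{He}. The successor step of the compactness theorem is related to the way ultrafilters are extended in \cite{BS}, and similar compactness arguments about families of finite sets occur in \cite{Sh84,GK}. Amalgamation over existentially closed structures is classical model theory \cite{Ho}. Destroying an almost disjoint family by a limit of its members is the idea behind \cite{Sh04}. A ccc iteration is added generically by a preparatory forcing in, for example, \cite{GKSW}.

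\medskip

{\it Organization of the paper.} In \S 2 we prove the compactness theorem and draw its consequences. In \S 3 we define the forcing with towers, and \S 4 contains the fusion argument. Theorem~\ref{main} is proved in \S 5. In \S 6 we explain why a matrix does not suffice and say what the method leaves undecided.

\section{Mathias iterations over a graph}

Throughout, $\lambda>\aleph_2$ is regular and $\lambda^{\aleph_0}=\lambda$. We write $\ro(\PP)$ for the Boolean completion of $\PP$.

\subsection{Preliminaries}

Let $(D,E)$ be a graph without loops. Its vertices will be called \emph{variables}. The poset $\HH(D,E)$ consists of all $\sigma=(n,u,\la a_d:d\in u\ra)$ where $n\in\omega$, $u\subseteq D$ is finite and $a_d\subseteq n$. A sequence $\la B_d\ra$ of subsets of $\omega$ \emph{obeys} $\sigma$ if $B_d\cap n=a_d$ for $d\in u$, and $B_d\cap B_e\subseteq n$ for all adjacent $d,e\in u$. A condition $(n',u',\la a'_d\ra)$ extends $\sigma$ if $n'\geq n$, $u'\supseteq u$ and $\la a'_d\ra$ obeys $\sigma$. By the $\Delta$-system lemma this poset is ccc. It adds infinite sets $A_d$, and for $d\neq e$ the set $A_d\cap A_e$ is finite if and only if $d$ and $e$ are adjacent.

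For a nonprincipal ultrafilter $U$ on $\omega$, the Mathias forcing $\MM(U)$ consists of all $(w,m,Z)$ with $w\subseteq m\in\omega$ and $Z\in U$. Here $(w',m',Z')\leq(w,m,Z)$ if $m'\geq m$, $w'\cap m=w$, $w'\setminus m\subseteq Z$ and $Z'\subseteq Z$. It is $\sigma$-centered and adds an infinite pseudo-intersection of $U$.

\begin{definition}
A \emph{system} $\Gamma$ consists of a graph $(D,E)$ and a finite support iteration $\la\PP_\eta:\eta\leq\lambda\ra$ with $\PP_0=\HH(D,E)$ and $\PP_{\eta+1}=\PP_\eta*\MM(U_\eta)$, where $U_\eta$ is a $\PP_\eta$-name for a nonprincipal ultrafilter. The real added by $\MM(U_\eta)$ is denoted $X_\eta$. We say that $\Gamma$ forces a statement if the trivial condition of $\PP_\lambda$ does.
\end{definition}

To compare different systems we need names which do not refer to a particular poset.

\begin{definition}
1. We define the following by recursion on $\eta\leq\lambda$. The \emph{atomic formulas below $\eta$} are the expressions
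$$n\in A_d,\quad n\notin A_d,\quad A_d\cap A_e\subseteq n,\quad n\in X_\xi,\quad n\notin X_\xi,\quad X_\xi\setminus n\subseteq Y,$$
where $n\in\omega$, $d\neq e$ are variables, $\xi<\eta$ and $Y$ is a term below $\xi$. A \emph{formula below $\eta$} is a countable disjunction of finite conjunctions of these. A \emph{term below $\eta$} is a sequence $Y=\la\varphi_n:n\in\omega\ra$ of formulas below $\eta$. It denotes $\{n:\varphi_n\}$, and we write ``$n\in Y$'' for $\varphi_n$.

2. A \emph{requirement} is either an edge $\{d,e\}$ or a pair $(\eta,Y)$, where $\eta<\lambda$ and $Y$ is a term below $\eta$. The atomic formula $A_d\cap A_e\subseteq n$ \emph{presupposes} the edge $\{d,e\}$. The atomic formula $X_\xi\setminus n\subseteq Y$ presupposes $(\xi,Y)$ and whatever $Y$ presupposes. A formula, term or pair presupposes whatever its atomic formulas do.

3. A system $\Gamma$ \emph{meets} the edges in $E$. A formula or term is one \emph{of $\Gamma$} if its variables are in $D$ and $\Gamma$ meets all that it presupposes. $\Gamma$ meets $(\eta,Y)$ if $Y$ is a term of $\Gamma$ and $\Gamma$ forces $Y\in U_\eta$. Let $\Th(\Gamma)$ be the set of requirements met by $\Gamma$. We say that $\Gamma'$ \emph{extends} $\Gamma$, written $\Gamma\sqsubseteq\Gamma'$, if $D\subseteq D'$ and $\Th(\Gamma)\subseteq\Th(\Gamma')$.

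4. A \emph{substitution} into $\Gamma$ is a map $\pi$ from a set of variables to $\PP_0$-names for subsets of $\omega$. Formulas and terms are interpreted in $(\Gamma,\pi)$ by reading $A_d$ as $\pi(d)$. We say that $(\Gamma,\pi)$ \emph{satisfies} $(\eta,Y)$ if under this reading $\Gamma$ forces $Y\in U_\eta$, and the same holds for every pair presupposed by $Y$. Edges play no role here. A map into $D$ is regarded as a substitution in the obvious way.
\end{definition}

By distributivity, formulas are closed under finite conjunctions as well as countable disjunctions. A formula involves only countably many variables, and is below some $\eta<\lambda$.

\begin{remark}\label{r.bottom}
Let $\psi$ be a finite conjunction of atomic formulas below $0$, with variables in $D$ and presupposed edges in $E$. Suppose that a sequence $\la B_d\ra$, possibly in a generic extension, obeys $\sigma\in\HH(D,E)$ and makes $\psi$ true. Then an extension of $\sigma$ forces $\psi$, namely $(n',u',\la B_d\cap n'\ra)$ for large enough $n'$ and $u'$.
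\end{remark}

We next eliminate the Mathias reals from a formula. Let $\varphi$ be below $\eta+1$ and let $w\subseteq m\in\omega$. Define the formula $\varphi[w,m]$ below $\eta$ by changing the atomic formulas in the conjunctions of $\varphi$ as follows. Replace $n\in X_\eta$ by the truth value of $n\in w$, replace $n\notin X_\eta$ by the truth value of $n\in m\setminus w$, and replace $X_\eta\setminus n\subseteq Y$ by $\bigwedge_{k\in w\setminus n}k\in Y$. Put
$$R(\varphi,w,m)=\{v:\text{for some }m'\geq m,\ v\subseteq[m,m')\text{ and }\varphi[w\cup v,m']\}.$$
Thus ``$v\in R(\varphi,w,m)$'' is a formula below $\eta$. A \emph{transversal} of a family $R$ of finite sets is a subset of $\omega$ which meets every member of $R$.

Define $\varphi\dn\xi$, a formula below $\xi$, by recursion on the least $\eta$ such that $\varphi$ is below $\eta$. If $\eta\leq\xi$ it is $\varphi$. If $\eta>\xi$ is a successor it is $(\bigvee_{w,m}\varphi[w,m])\dn\xi$. If $\eta>\xi$ is a limit it is the disjunction of the $\psi\dn\xi$ over the conjunctions $\psi$ of $\varphi$; each $\psi$ is below a smaller ordinal. None of these operations creates new presuppositions.

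\begin{lemma}\label{l.elim}
Suppose $(\Gamma,\pi)$ satisfies every pair presupposed by $\varphi$.
\begin{enumerate}[(1)]
\item If $\varphi$ is below $\eta+1$, then in $V^{\PP_\eta}$ the poset $\MM(U_\eta)$ forces $\varphi$ if and only if for all $w\subseteq m$, every transversal of $R(\varphi,w,m)$ is in $U_\eta$.
\item The value of $\varphi\dn\xi$ is the least element of $\ro(\PP_\xi)$ above the value of $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be below $\eta+1$ and work in $V^{\PP_\eta}$. If $\varphi[w,m]$ holds, then $(w,m,Z)$ forces $\varphi$, where $Z\in U_\eta$ is the intersection of the finitely many $Y$ which are used for $X_\eta$ in a witnessing conjunction. Conversely, if $\varphi$ holds of the generic $X_\eta$, then $\varphi[X_\eta\cap m,m]$ holds for all large $m$.

It follows that $\varphi$ is forced if and only if for all $w\subseteq m$, every $Z\in U_\eta$ includes a member of $R(\varphi,w,m)$. Since $U_\eta$ is an ultrafilter, this gives (1). It also follows that some condition forces $\varphi$ if and only if some $\varphi[w,m]$ holds. This gives (2) by induction, since projections commute with joins.
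\end{proof}

\begin{lemma}\label{l.embed}
\begin{enumerate}[(1)]
\item Every element of $\ro(\PP_\eta)$ is the value of a formula of $\Gamma$ below $\eta$. So every $\PP_\eta$-name for a subset of $\omega$ is equivalent to a term of $\Gamma$ below $\eta$.
\item If $\Gamma\sqsubseteq\Gamma'$, then sending the value of a formula of $\Gamma$ to its value in $\Gamma'$ defines a complete embedding of $\ro(\PP_\lambda)$ into $\ro(\PP'_\lambda)$. For a term $Y$ of $\Gamma$ below $\eta$ it sends $\|Y\in U_\eta\|$ to $\|Y\in U'_\eta\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the ccc it is enough that the values of formulas are dense. A condition in $\PP_0$ is equivalent to the statement that $\la A_d\ra$ obeys it. If $Y$ is a term forced to be in $U_\eta$, then $(w,m,Y)$ is equivalent to ``$X_\eta\cap m=w$ and $X_\eta\setminus m\subseteq Y$''. Now use induction on $\eta$.

(2) If $\varphi$ has value $1$ in $\Gamma$, then $\Gamma$ meets $(\eta,\{n:\varphi\})$ for some $\eta$, so $\varphi$ has value $1$ in $\Gamma'$. By Lemma~\ref{l.elim}(2) and Remark~\ref{r.bottom}, $\varphi$ has nonzero value if and only if some conjunction of $\varphi\dn 0$ is true of some sequence of sets. This does not depend on the system. Hence formulas with complementary values in $\Gamma$ have complementary values in $\Gamma'$, and the map is a well-defined embedding. It preserves countable joins, so it is complete by the ccc.

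Finally let $\varphi$ have value $\|Y\in U_\eta\|$, let $\bar\varphi$ have the complementary value, and let $\bar Y$ be a term for $\omega\setminus Y$, all below $\eta$. Then $\{n:\bar\varphi\vee n\in Y\}$ and $\{n:\varphi\vee n\in\bar Y\}$ are forced to be in $U_\eta$, and so in $U'_\eta$.
\end{proof}

This lemma will mostly be used without mention. It implies in particular that an extension has no new edges between old variables.

\subsection{The compactness theorem}

\begin{theorem}\label{t.compact}
Let $(D,E)$ be a graph and let $T$ be a set of pairs $(\eta,Y)$ with variables in $D$ and presupposed edges in $E$. Suppose that for every finite $T_0\subseteq T$ and every $\sigma\in\HH(D,E)$ there is $(\Gamma,\pi)$ satisfying $T_0$ in which some condition forces that $\la\pi(d)\ra$ obeys $\sigma$. Then there is a system with graph $(D,E)$ which meets every member of $T$.
\end{theorem}

Here and below, substitutions are extended arbitrarily to the variables that do not matter.

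\begin{proof}
We may assume that $T$ contains all pairs presupposed by its members. Consider formulas $\varphi$ with variables in $D$ and presupposed edges in $E$. Call $\varphi$ \emph{valid} if there is a finite $T_0\subseteq T$ such that each pair presupposed by $\varphi$ belongs to $T_0$ or is presupposed by a member of $T_0$, and $\varphi$ has value $1$ in every $(\Gamma,\pi)$ satisfying $T_0$. We construct the iteration by recursion, so that $\PP_\eta$ forces every valid formula below $\eta$, and forces $Y\in U_\eta$ whenever $(\eta,Y)\in T$.

Let $\varphi$ be valid below $0$, as witnessed by $T_0$, and let $\sigma\in\HH(D,E)$. The hypothesis gives a sequence which obeys $\sigma$ and makes $\varphi$ true. By Remark~\ref{r.bottom} some extension of $\sigma$ forces $\varphi$. So $\PP_0$ forces $\varphi$.

Let $\eta$ be a limit and $\varphi$ valid below $\eta$. By Lemma~\ref{l.elim}(2) each $\varphi\dn\xi$ with $\xi<\eta$ is valid, so it is forced by $\PP_\xi$. Apply the same lemma to the iteration constructed so far. It shows that no condition in any $\PP_\xi$ forces the negation of $\varphi$. Since supports are finite, $\PP_\eta$ forces $\varphi$.

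Now suppose $\PP_\eta$ is given. In $V^{\PP_\eta}$, let $\mathcal G$ consist of all $Y$ with $(\eta,Y)\in T$, together with all transversals of the families $R(\varphi,w,m)$, where $\varphi$ is valid below $\eta+1$. By Lemma~\ref{l.elim}(1), any nonprincipal ultrafilter extending $\mathcal G$ can serve as $U_\eta$. So we must show that finite intersections from $\mathcal G$ are infinite.

Fix such $Y_1,\dots,Y_r$ and such families $R_1,\dots,R_s$, with repetitions allowed. Fix $k\in\omega$, and let $\theta$ be the following statement:
\begin{quote}
there is $\ell\in\omega$ such that for all $B_1,\dots,B_s\subseteq\ell$, either some $R_j$ has a member included in $\ell\setminus B_j$, or some $n\in[k,\ell)$ belongs to $\bigcap_i Y_i\cap\bigcap_j B_j$.
\end{quote}
By K\"onig's lemma, $\theta$ holds if and only if $\bigcap_iY_i\cap\bigcap_jB_j\not\subseteq k$ for all choices of transversals $B_j$ of $R_j$. Moreover $\theta$ is built from the formulas $v\in R_j$ and $n\in Y_i$ by finite conjunctions and countable disjunctions, so it is a formula below $\eta$.

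Let $T_0\subseteq T$ be finite, contain each $(\eta,Y_i)$, and witness the validity of the formulas from which the $R_j$ come. In any $(\Gamma,\pi)$ satisfying $T_0$, the $Y_i$ and all transversals of the $R_j$ belong to the $\eta$-th ultrafilter, by Lemma~\ref{l.elim}(1). So $\theta$ has value $1$ there. Thus $\theta$ is valid, and $\PP_\eta$ forces it. As $k$ was arbitrary, we are done.
\end{proof}

In most applications $\pi$ will be a map into the variables of $\Gamma$ which is injective on the set $u$ of variables of $\sigma$ and sends edges within $u$ to edges. Then the image of $\sigma$ is a condition, and it forces that $\la\pi(d)\ra$ obeys $\sigma$.

\subsection{Basic constructions}

\begin{lemma}\label{l.union}
A $\sqsubseteq$-directed family of systems has a common extension $\Gamma$ whose graph is the union of their graphs. If the family is countably directed, then every name in $\Gamma$ for a subset of $\omega$ is equivalent to a term of a member of the family.
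\end{lemma}

\begin{proof}
For the first statement apply Theorem~\ref{t.compact}, using the identity substitution into a sufficiently large member. For the second, repeat the induction in Lemma~\ref{l.embed}(1) with formulas of members of the family. These are closed under countable disjunctions. If a term $Y$ of a member is forced by $\Gamma$ to be in $U_\eta$, then that member meets $(\eta,Y)$ by Lemma~\ref{l.embed}(2), so the successor step goes through.
\end{proof}

\begin{definition}
A system $\Gamma$ is \emph{closed} if the following holds. Whenever $\Gamma\sqsubseteq\Gamma'$, $S\subseteq D'$ is countable, and $\Delta\subseteq\Th(\Gamma')$ is countable with all its variables in $S$, there is an injection $\pi:S\to D$ which fixes $S\cap D$ pointwise and maps $\Delta$ into $\Th(\Gamma)$.
\end{definition}

\begin{lemma}\label{l.closed}
Every system with at most $\lambda$ variables has a closed extension with at most $\lambda$ variables.
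\end{lemma}

\begin{proof}
Over a system with at most $\lambda$ variables there are only $\lambda^{\aleph_0}=\lambda$ pairs $(S,\Delta)$ of countable sets of variables and requirements, up to renaming the new variables. Go through them in a chain of length $\lambda$, using Lemma~\ref{l.union} at limits. At the step for $(S,\Delta)$, ask whether some extension of the current system meets a copy of $\Delta$ under an injective renaming of $S$ which fixes its original variables. If so, pass to such an extension. By Theorem~\ref{t.compact}, with the inclusion map as substitution, we can do this by adding only countably many variables.

Repeat the whole process $\omega_1$ times. Every countable set of variables of the final system is present at the start of some round, so the final system is closed.
\end{proof}

A \emph{point} of $\Gamma$ is a term $y$ of $\Gamma$, together with an ordinal $\eta<\lambda$ which it is below, such that $y$ is forced to code a function from $\omega$ to $\omega$ with $y(t)\geq t$ for all $t$. For a term $Z$ below $\eta$ we write
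$$y\in_\eta Z\quad\text{for}\quad\{t:y(t)\in Z\}\in U_\eta.$$
The displayed set is a term, so ``$y\in_\eta Z$'' can be used as a requirement. A point cannot lie in two sets with finite intersection. Each variable $d$ gives a point $x_d(t)=\min(A_d\setminus t)$ for every $\eta$.

\begin{lemma}\label{l.cover}
Let $\Gamma$ be a system and $F\subseteq D$. There is an extension with one new variable $h$, adjacent to all members of $F$, which forces the following for every point $(y,\eta)$ of $\Gamma$: either $y\in_\eta A_h$, or $y\in_\eta A_d$ for some $d\in F$.
\end{lemma}

\begin{proof}
Let the neighbours of $h$ be exactly the members of $F$. For each point let $\varphi_y$ be a formula of $\Gamma$ below $\eta$ with value $\bigvee_{d\in F}\|y\in_\eta A_d\|$. Apply Theorem~\ref{t.compact} to the pairs in $\Th(\Gamma)$ and the pairs $(\eta,\{t:\varphi_y\vee y(t)\in A_h\})$. Given $\sigma=(n,u,\la a_d\ra)$, where we may assume $h\in u$, use $\Gamma$ itself, fix the old variables, and let
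$$\pi(h)=a_h\cup\Big(\omega\setminus\Big(n\cup\bigcup_{d\in u\cap F}A_d\Big)\Big).$$
This satisfies all the pairs, and the restriction of $\sigma$ to $D$ forces that $\sigma$ is obeyed.
\end{proof}

\begin{definition}
Let $L\subseteq D$ be countably infinite and let $k$ be a variable. $\Lim(k,L,\Gamma)$ is the set of requirements $x_k\in_\eta Z$, where $Z$ is a term of $\Gamma$ below $\eta$ and $\Gamma$ meets $x_e\in_\eta Z$ for all but finitely many $e\in L$. If $\Gamma'\sqsupseteq\Gamma$ meets all of these, then $k$ is a \emph{limit of $L$ over $\Gamma$} in $\Gamma'$.
\end{definition}

\begin{lemma}\label{l.limit}
Let $k$ be a limit of $L$ over $\Gamma$ in $\Gamma'$, and let $Z$ be a term of $\Gamma$ below $\eta$. If $\Gamma$ forces that $x_e\in_\eta Z$ for at most one $e\in L$, then $\Gamma'$ forces $x_k\notin_\eta Z$.
\end{lemma}

\begin{proof}
The values $\|x_e\in_\eta Z\|$ for $e\in L$, with the complement of their join, form a partition of unity in $\ro(\PP_\eta)$. For $b$ in this partition let $Z_b$ be a term for the set which is $\omega\setminus Z$ if $b$ holds and $\omega$ otherwise. Then $\Gamma$ meets $x_e\in_\eta Z_b$ for all but at most one $e\in L$. So $\Gamma'$ forces $x_k\in_\eta Z_b$ for every $b$.
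\end{proof}

\section{Forcing with towers}

From now on assume GCH and $\diamondsuit(I)$. The variables will be the elements of $\omega_2\times\lambda^+$, and the \emph{level} of $(i,\alpha)$ is $i$. Put $d_n=(0,n)$ for $n\in\omega$ and $k_i=(i,0)$ for $i\in I$.

\subsection{Towers and conditions}

\begin{definition}\label{d.tower}
A \emph{tower} is a tuple $p=(a,\la\Gamma_i:i\in a\ra,H,\la L_i:i\in a\cap I\ra)$ such that:
\begin{enumerate}[(T1)]
\item $a\subseteq\omega_2$ is countable, contains $0$, and contains the supremum of each of its subsets.
\item $\Gamma_i$ is a closed system. Its set $D_i$ of variables has size at most $\lambda$, and their levels lie in $a\cap(i+1)$. If $j<i$ then $\Gamma_j\sqsubseteq\Gamma_i$, and $D_j$ is the set of variables in $D_i$ of level at most $j$.
\item $H\subseteq D_{\max a}$ is a countable set of pairwise adjacent variables containing every $d_n$. For $j\in a$ let
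$$M_j=\{d\in D_j: d\text{ is adjacent to every member of }(H\cap D_j)\setminus\{d\}\}.$$
Every member of $H\setminus D_j$ is adjacent to every member of $M_j$.
\item If $i\in a\cap I$, then in $\Gamma_i$ the variable $k_i$ is a limit of $L_i$ over $\Gamma_{\max(a\cap i)}$.
\end{enumerate}
We add a superscript $p$ when needed, and write $\Gamma^p$ for $\Gamma_{\max a}$. Let $q\leq p$ if $a^p\subseteq a^q$, $H^p\subseteq H^q$ and $\Gamma^p_i\sqsubseteq\Gamma^q_i$ for all $i\in a^p$.
\end{definition}

The sets $L_i$ are only witnesses, and may change when a tower is extended. Note that $H\cap D_j\subseteq M_j\subseteq M_i$ for $j<i$. If $a\cap\gamma$ has a maximum, as it does when $\gamma$ is a successor or $\gamma\in I$, then discarding the levels $\geq\gamma$ leaves a tower $p\rest\gamma$.

Fix a large regular $\chi$ and $N\prec H(\chi)$ with $\lambda\in N$, $|N|=\aleph_1$ and ${}^\omega N\subseteq N$. A tower is \emph{small} if the object obtained by replacing each level by its position in $a$ belongs to $N$. For a small tower, $H$ and all $L_i$ are subsets of $\Lambda=\omega_2\times(N\cap\lambda^+)$.

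\begin{remark}\label{r.small}
Each construction of a tower below starts from countably many small towers, and from renamings of variables produced by earlier constructions. It involves a countable closed set of levels, and uses only their order and the knowledge of which of them lie in $I$. Once this set is collapsed to an ordinal, the data belong to $N$. We always carry out the construction in $N$ and transfer the result back. So all towers that we construct are small, and any variable of level $0$ chosen in a construction belongs to $N$.
\end{remark}

Let $W_i$ be the set of pairs $(e,p)$ such that $e\in\Lambda$ has level $<i$ and $p$ is a small tower with $\max a^p<i$. By CH the $W_i$, $i<\omega_2$, form a continuous increasing chain of sets of size at most $\aleph_1$. So by $\diamondsuit(I)$ we can fix sets $\mathcal D^i\subseteq W_i$, $i\in I$, such that every $\mathcal O\subseteq W_{\omega_2}$ satisfies $\mathcal O\cap W_i=\mathcal D^i$ for stationarily many $i\in I$.

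\begin{definition}\label{d.condition}
By recursion on $\gamma\leq\omega_2$, let $\BbS_\gamma$ be the set of small towers $p$ with $\max a^p<\gamma$ such that $L_i\in\Fr_i(p\rest i)$ for all $i\in a^p\cap I$. Here $\Fr_i$ is defined from $\BbS_i$ as follows.

For $e\in\Lambda$ let $\mathcal D^i_e=\{p:(e,p)\in\mathcal D^i\}$ if this is an open dense subset of $\BbS_i$, and let $\mathcal D^i_e=\BbS_i$ otherwise. For $r\in\BbS_i$, the family $\Fr_i(r)$ of \emph{free sets} is the least family such that:
\begin{enumerate}[(F1)]
\item $\{d_n:n\in\omega\}\in\Fr_i(r)$.
\item Let $e_m\in\Lambda$, $m\in\omega$, be distinct variables of $\Gamma^r$. Suppose that for each $m$ there are $K_m\in\Fr_i(r)$ and $r_m\in\BbS_i$ with $r\leq r_m$, such that $e_m$ is a limit of $K_m$ over $\Gamma^{r_m}$ in $\Gamma^r$, and $r_m\in\mathcal D^i_{e_l}$ for all $l<m$. Then $\{e_m:m\in\omega\}\in\Fr_i(r)$.
\end{enumerate}
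Let $\BbS=\BbS_{\omega_2}$. Its members are called \emph{conditions}.
\end{definition}

Clearly $\Fr_i(r)\subseteq\Fr_i(r')$ when $r'\leq r$. Also $|\BbS_\gamma|\leq\aleph_1$ for $\gamma<\omega_2$. By Lemma~\ref{l.closed}, applied to a system over the complete graph on the $d_n$, there is a condition with $a=\{0\}$.

\subsection{Amalgamation}

\begin{lemma}\label{l.extend}
Let $p\in\BbS$, suppose $a^p\cap\gamma$ has a maximum, and let $q\in\BbS_\gamma$ extend $p\rest\gamma$. Then there is a condition $r\leq p$ with $r\rest\gamma=q$.
\end{lemma}

\begin{proof}
Unprimed symbols refer to $p$ and primed symbols to $r$. Let $a'=a\cup a^q$ and $H'=H\cup H^q$. Below $\gamma$ we copy $q$, and from $\gamma$ on we keep the sets $L_i$. They will remain free, since $r\rest i\leq p\rest i$. We define $\Gamma'_i\sqsupseteq\Gamma_i$ by recursion on $i\in a\setminus\gamma$.

Take the union of the graphs of $\Gamma_i$ and of the $\Gamma'_j$ for $j\in a'\cap i$. Add an edge between each $h\in H$ of level $i$ and each $d\in\bigcup_{j\in a'\cap i}M'_j$. Let $T$ consist of the pairs met by one of these systems and, if $i\in I$, of $\Lim(k_i,L_i,\Gamma'_{\max(a'\cap i)})$. We check the hypothesis of Theorem~\ref{t.compact}. Let $T_0\subseteq T$ be finite and let $\sigma$ have set of variables $u$.

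Choose $j\in a'\cap i$ so large that $\Gamma'_j$ meets the members of $T_0$ coming from the lower systems, $D'_j$ contains the members of $u$ of level $<i$, and $M'_j$ contains the lower end of each added edge within $u$. If $i\in I$, take $j=\max(a'\cap i)$. Let $\ell=\max(a\cap(j+1))$. Then $\Gamma_\ell\sqsubseteq\Gamma'_j$ and $D_i\cap D'_j=D_\ell$. If $i\in I$, then $\ell=\max(a\cap i)$.

Let $\Delta\subseteq\Th(\Gamma'_j)$ contain the members of $T_0$ met by $\Gamma'_j$. For each limit requirement $x_{k_i}\in_\eta Z$ in $T_0$, put into $\Delta$ all requirements $x_e\in_\eta Z$ with $e\in L_i$ which $\Gamma'_j$ meets. Let $S\subseteq D'_j$ be countable and contain $u\cap D'_j$, $H\cap D_\ell$ and the variables of $\Delta$. Add to $\Delta$ all edges within $S$. Since $\Gamma_\ell$ is closed, there is an injection $\pi:S\to D_\ell$ which fixes $S\cap D_\ell$ and maps $\Delta$ into $\Th(\Gamma_\ell)$. Extend $\pi$ by the identity on $D_i$.

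Then $(\Gamma_i,\pi)$ satisfies $T_0$. This is clear except for a limit requirement $x_{k_i}\in_\eta Z$. In that case $\Gamma_\ell$ meets $x_e\in_\eta\pi(Z)$ for almost all $e\in L_i$, so $\Gamma_i$ meets $x_{k_i}\in_\eta\pi(Z)$ by (T4).

The map $\pi$ is injective on $u$, and it preserves the edges within $u$ which come from $\Gamma_i$ or $\Gamma'_j$. Consider an added edge $\{h,d\}\subseteq u$. As $d\in M'_j$, it is adjacent to every other member of $H\cap D_\ell$. Hence $\pi(d)\in M_\ell$, and so $\pi(d)$ is adjacent to $h=\pi(h)$ by (T3).

Theorem~\ref{t.compact} now gives a system meeting $T$. Let $\Gamma'_i$ be a closed extension of it as in Lemma~\ref{l.closed}, with all new variables at level $i$. The added edges ensure (T3), and the limit requirements ensure (T4).
\end{proof}

\subsection{Basic properties of the forcing}

\begin{lemma}\label{l.cc}
$\BbS$ has the $\aleph_2$-chain condition.
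\end{lemma}

\begin{proof}
Let $p_i\in\BbS$ for $i\in I$. Since $|\BbS_\gamma|\leq\aleph_1$ for $\gamma<\omega_2$, Fodor's lemma gives a stationary set on which $p_i\rest i$ is constant. Take $i<i'$ in this set with $p_i\in\BbS_{i'}$. Then $p_i\leq p_{i'}\rest i'$, so $p_i$ and $p_{i'}$ are compatible by Lemma~\ref{l.extend}.
\end{proof}

\begin{lemma}\label{l.level}
For each $i\in I$, the set of $p\in\BbS$ with $i\in a^p$ is dense.
\end{lemma}

\begin{proof}
Suppose $i\notin a^p$. Let $\Gamma=\Gamma^{p\rest i}$ and $L_i=\{d_m:m\in\omega\}$. Add $k_i$ to the graph as an isolated vertex, and apply Theorem~\ref{t.compact} to the pairs in $\Th(\Gamma)\cup\Lim(k_i,L_i,\Gamma)$. For given $T_0$ and $\sigma$, substitute for $k_i$ a suitable finite modification of $A_{d_m}$, with $m$ large. Put a closed extension of the resulting system at level $i$ on top of $p\rest i$, and apply Lemma~\ref{l.extend} with $\gamma=i+1$.
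\end{proof}

\begin{lemma}\label{l.copy}
Let $p\in\BbS$ and $j\in a^p$. There are $q\leq p$ in $\BbS$ and an injection $\pi$ on the variables of $\Gamma^p$ such that $\pi(\Gamma^p)\sqsubseteq\Gamma^q_j$ and $\pi[H^p]\subseteq H^q$. Moreover $\pi$ fixes $D^p_j$ pointwise and sends the other variables to variables of level $j$ which do not occur in $p$.
\end{lemma}

\begin{proof}
Choose $\pi$ as in the last sentence. In $p\rest(j+1)$ replace the top system by $\pi(\Gamma^p)$ and the set $H$ by $\pi[H^p]$. The sets $M_\ell$ for $\ell<j$ are unchanged and are fixed by $\pi$, so (T3) still holds. Thus we have a condition extending $p\rest(j+1)$. Apply Lemma~\ref{l.extend}.
\end{proof}

We say that $q$ is obtained by \emph{copying $p$ to level $j$}, with \emph{copy map} $\pi$.

\section{The fusion argument}

\begin{lemma}\label{l.fusion}
Let $p\in\BbS$, and let $\mathcal O_n\subseteq\BbS$ be open dense for $n\in\omega$. There are $q\leq p$ in $\bigcap_n\mathcal O_n$ and a variable $c\in N$ of $\Gamma^q_0$, adjacent to every $d_n$, such that for every point $(y,\eta)$ of $\Gamma^p$:
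\begin{enumerate}[(a)]
\item $\Gamma^q$ forces that $y\in_\eta A_h$ for some $h\in H^q$;
\item if $\Gamma^p$ forces $y\notin_\eta A_{d_n}$ for all $n$, then $\Gamma^q$ forces $y\in_\eta A_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a point \emph{outer} if it is forced to lie in none of the $A_{d_n}$.

\medskip
\noindent{\bf The descending sequence.}
By the usual bookkeeping, construct conditions $p=p_0\geq p_1\geq\cdots$ meeting every $\mathcal O_n$, so that with $a^*=\bigcup_na^{p_n}$ each of the following tasks is carried out infinitely often.
\begin{itemize}
\item For $j\in a^*$: copy the current condition to level $j$.
\item For $i\in a^*\cap I$, on the $m$-th occasion: use Lemma~\ref{l.extend} to pass to a condition $p'$ with $p'\rest i\in\mathcal D^i_{e^i_l}$ for all $l<m$. Put $r^i_m=p'\rest i$ and $K^i_m=L^{p'}_i$. Then copy $p'$ to level $\max(a^{p'}\cap i)$, and let $e^i_m$ be the image of $k_i$ under the copy map.
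\end{itemize}
In the second task the copy map fixes the variables of $\Gamma^{r^i_m}$. So from then on $e^i_m$ is a limit of $K^i_m$ over $\Gamma^{r^i_m}$.

Let $a$ be the closure of $a^*$ under suprema. Then $a$ is countable and $a\cap I=a^*\cap I$. Let $H^*=\bigcup_nH^{p_n}$ and $L_i=\{e^i_m:m\in\omega\}$. For $i\in a$ write $\Gamma_{n,i}$ for the top system of $p_n\rest(i+1)$, and call the points of these systems \emph{$i$-old}.

By recursion on $i\in a$ we construct $\Gamma_i$, extending all $\Gamma_{n,i}$, and a new variable $h_i$ of level $i$. With $H=H^*\cup\{h_i:i\in a\}$, we maintain (T2)--(T4) up to level $i$, together with:
\begin{enumerate}
\item[(a$_i$)] $\Gamma_i$ forces that every $i$-old point lies in $A_h$ for some $h\in H\cap D_i$;
\item[(b$_i$)] $\Gamma_i$ forces that every outer $i$-old point lies in $A_c$.
\end{enumerate}
At each level we first construct an auxiliary system $\Gamma^-_i$.

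\medskip
\noindent{\bf The auxiliary system.}
For $i=0$, take a common extension of the $\Gamma_{n,0}$ by Lemma~\ref{l.union}. Add the variable $c$ by Lemma~\ref{l.cover} with $F=\{d_n:n\in\omega\}$. The result is $\Gamma^-_0$.

For $i>0$, take the union of the graphs of the $\Gamma_{n,i}$ for $n\in\omega$ and of the $\Gamma_j$ for $j\in a\cap i$. Let $M=\bigcup_{j\in a\cap i}M_j$, and add an edge between each $h\in H^*$ of level $i$ and each $d\in M$. Let $T$ consist of:
\begin{enumerate}[(1)]
\item the pairs met by some $\Gamma_{n,i}$;
\item the pairs met by some $\Gamma_j$ with $j\in a\cap i$;
\item the requirements $y\in_\eta A_c$, for outer $i$-old points $(y,\eta)$;
\item the requirements $y\in_\eta\omega\setminus A_d$, for $i$-old points $(y,\eta)$ and $d\in M\setminus H$;
\item if $i\in I$, the set $\Lim(k_i,L_i,\Gamma_{\max(a\cap i)})$.
\end{enumerate}
We check the hypothesis of Theorem~\ref{t.compact}. Let $T_0\subseteq T$ be finite and let $\sigma$ have set of variables $u$.

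Choose $n$ so large that $\Gamma_{n,i}$ accounts for the members of $T_0$ of kind (1), for the points mentioned in those of kinds (3) and (4), and for all variables and edges within $u$ that come from the systems $\Gamma_{n',i}$. We also require $u\cap H^*\subseteq H^{p_n}$, and $i\in a^{p_n}$ if $i\in I$.

Choose $j\in a\cap i$ so large that $\Gamma_j$ meets the members of $T_0$ of kind (2), and $D_j$ contains the members of $u$ of level $<i$. We also require that $M_j$ contains the variable $d$ of each member of $T_0$ of kind (4), and the lower end of each added edge within $u$. If $i\in I$, take $j=\max(a\cap i)$. Let $\ell_0=\max(a^{p_n}\cap(j+1))$.

Now choose a step after the $n$-th at which a copy was made to a level $\ell$ with $\ell_0\leq\ell\leq j$, so late that none of the variables created by its copy map is in $u$. If $i\notin I$, use the first task with $\ell=\ell_0$. If $i\in I$, use the $m$-th occasion of the second task for $i$, with $m$ so large that $\Gamma_j$ meets $x_{e^i_m}\in_\eta Z$ for each requirement $x_{k_i}\in_\eta Z$ of kind (5) in $T_0$.

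The variables of $\Gamma_{n,i}$ which lie in $D_j$ have level at most $\ell_0$, so the copy map fixes them. Hence there is a substitution $\pi$ into $\Gamma_j$ which is the identity on $D_j$ and agrees with the copy map on the variables of $\Gamma_{n,i}$. We have $\pi(\Gamma_{n,i})\sqsubseteq\Gamma_{n',j}\sqsubseteq\Gamma_j$ for large $n'$.

We claim that $(\Gamma_j,\pi)$ satisfies $T_0$. For kinds (1) and (2) this is clear, and for kind (5) it follows from the choice of $m$. The image under $\pi$ of a point of $\Gamma_{n,i}$ is a $j$-old point, and the image of an outer point is outer. So kind (3) follows from (b$_j$). By (a$_j$), the image of a point lies in $A_h$ for some $h\in H\cap D_j$. Every $d\in M_j\setminus H$ is adjacent to all such $h$, so the image does not lie in $A_d$. This gives kind (4).

By the choice of the step, $\pi$ is injective on $u$. It preserves the edges within $u$ which come from $\Gamma_{n,i}$ or $\Gamma_j$. If $\{h,d\}\subseteq u$ is an added edge, then $\pi(h)\in H\cap D_j$, $\pi(h)\neq d$ and $d\in M_j$. So $\pi(h)$ is adjacent to $d=\pi(d)$. Thus Theorem~\ref{t.compact} applies, and gives $\Gamma^-_i$.

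\medskip
\noindent{\bf Completing the level.}
Apply Lemma~\ref{l.cover} to $\Gamma^-_i$, where $F$ consists of the members of $H^*$ of level $i$ together with $M$ (which is empty if $i=0$). Call the new variable $h_i$. Let $\Gamma_i$ be a closed extension of the result, with all new variables at level $i$.

An $i$-old point lies in $A_{h_i}$ or in $A_d$ for some $d\in F$, and the requirements of kind (4) exclude $d\notin H$. This proves (a$_i$). Statement (b$_i$) holds by the requirements of kind (3), or by the choice of $c$ if $i=0$. The members of $H$ of level $i$ are adjacent to each other and to all of $M$, which gives (T3). The requirements of kind (5) give (T4).

\medskip
\noindent{\bf The lower bound.}
We have built a tower $q$ below all $p_n$. By Remark~\ref{r.small} it is small and $c\in N$. To see that it is a condition, argue by induction on $i\in a\cap I$. We have $q\rest i\leq r^i_m$, so $K^i_m\in\Fr_i(r^i_m)\subseteq\Fr_i(q\rest i)$. Hence $L_i\in\Fr_i(q\rest i)$ by (F2). Finally, (a) and (b) follow from (a$_i$) and (b$_i$) for $i=\max a$.
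\end{proof}

\section{$\fa$ can lie strictly between $\fb$ and $\fs$}

Let $G$ be $\BbS$-generic over $V$. By Lemma~\ref{l.fusion}, $\BbS$ adds no countable sequences of elements of $V$, and $G$ is countably directed. Together with Lemma~\ref{l.cc} this shows that cofinalities are preserved. Also $\lambda^{\aleph_0}=\lambda$ in $V[G]$.

Each system of $V$ is still a system in $V[G]$. Indeed, by induction on $\eta$, its $\PP_\eta$ is ccc in $V[G]$, so it has the same nice names for reals as in $V$, and $U_\eta$ still names an ultrafilter. In $V[G]$, let $\Gamma^G$ be the common extension of $\{\Gamma^p:p\in G\}$ given by Lemma~\ref{l.union}. Every name in $\Gamma^G$ for a real is equivalent to a term of $\Gamma^p$ for some $p\in G$. Our model is the extension of $V[G]$ by the ccc poset $\PP_\lambda$ of $\Gamma^G$.

\subsection{Basic estimates}

\begin{lemma}\label{l.s}
$\Gamma^G$ forces $\fs=\fc=\lambda$.
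\end{lemma}

\begin{proof}
$\Gamma^G$ has at most $\lambda$ variables, hence at most $\lambda$ terms, so $\fc\leq\lambda$. By the ccc and the regularity of $\lambda$, any family of fewer than $\lambda$ subsets of $\omega$ is contained in the extension by some $\PP_\eta$ with $\eta<\lambda$. None of its members splits $X_\eta$.
\end{proof}

\begin{lemma}\label{l.b}
$\Gamma^G$ forces $\fb=\aleph_1$.
\end{lemma}

\begin{proof}
For each variable $c\in N$ of $\Gamma^G$ which is adjacent to every $d_n$, let $f_c(n)=\sup(A_c\cap A_{d_n})$. There are at most $\aleph_1$ such functions, and we show that they form an unbounded family.

Let $g$ be a name for a member of ${}^\omega\omega$. Let $z_n$ be the least element of $A_{d_n}\setminus\bigcup_{m<n}A_{d_m}$ above $g(n)$, and let $y(t)$ be the least of the numbers $z_n$ which is at least $t$. Each $A_{d_m}$ contains only finitely many $z_n$. So for some $\eta<\lambda$ and $p\in G$, $(y,\eta)$ is a point of $\Gamma^p$ which is forced to lie in no $A_{d_m}$. By Lemma~\ref{l.fusion}(b) and genericity, there is $c$ as above such that $y\in_\eta A_c$ is forced. Then $z_n\in A_c$, and hence $f_c(n)>g(n)$, for infinitely many $n$.
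\end{proof}

\begin{lemma}\label{l.upper}
$\Gamma^G$ forces $\fa\leq\aleph_2$.
\end{lemma}

\begin{proof}
The set $H^G=\bigcup_{p\in G}H^p$ is an infinite subset of $\Lambda$, and its members are pairwise adjacent. So $\{A_h:h\in H^G\}$ is an infinite almost disjoint family of size at most $\aleph_2$. Let $Y$ be a name for an infinite subset of $\omega$. Then $y(t)=\min(Y\setminus t)$ defines a point of $\Gamma^p$ for some $p\in G$. By Lemma~\ref{l.fusion}(a) and genericity, it is forced to lie in some $A_h$ with $h\in H^G$. For this $h$ the set $Y\cap A_h$ is infinite.
\end{proof}

\subsection{Families of size $\aleph_1$}

\begin{lemma}\label{l.lower}
$\Gamma^G$ forces $\fa>\aleph_1$.
\end{lemma}

\begin{proof}
In $V[G]$, let $\la B_\alpha:\alpha<\omega_1\ra$ be names which are forced to be infinite and pairwise almost disjoint. In the extension, partition $\omega$ into finite modifications of the sets $A_{d_n}$, and map the $n$-th piece injectively into $B_n\setminus\bigcup_{m<n}B_m$. This gives a name for an injection $f:\omega\to\omega$.

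Let $Z_\alpha$ be a term for $f^{-1}[B_\alpha]$ which is a term of $\Gamma^p$ for some $p\in G$. Fix $\eta<\lambda$ such that all $Z_\alpha$ are below $\eta$. The $Z_\alpha$ have pairwise finite intersections, and $A_{d_n}\subseteq^*Z_n$. It suffices to find a variable $k$ such that
\begin{equation}\label{e.avoid}
\Gamma^G\text{ forces }x_k\notin_\eta Z_\alpha\text{ for all }\alpha<\omega_1.
\end{equation}
Indeed, $x_k[X_\eta]$ is then infinite and almost disjoint from every $Z_\alpha$, so its image under $f$ is infinite and almost disjoint from every $B_\alpha$.

For a variable $e\in\Lambda$ of $\Gamma^G$ let
$$\mathcal Z(e)=\{Z_\alpha:\|x_e\in_\eta Z_\alpha\|\neq0\},$$
and let $\mathcal Z(e)=\emptyset$ for the other $e\in\Lambda$. For fixed $e$ these Boolean values are pairwise disjoint, so $\mathcal Z(e)$ is countable. Take an $\BbS$-name $\dot{\mathcal Z}$ for this function. We may assume it is forced that each $\dot{\mathcal Z}(e)$ is countable and consists of terms of systems $\Gamma^p$ with $p$ in the generic filter. In $V$ put
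$$\mathcal O_e=\{p\in\BbS:p\Vdash\text{every member of }\dot{\mathcal Z}(e)\text{ is a term of }\Gamma^p\}.$$
This set is open. It is dense because $\BbS$ adds no countable sets of terms and its generic filter is countably directed.

For club many $i<\omega_2$, the set $\mathcal O_e\cap\BbS_i$ is dense in $\BbS_i$ for every $e\in\Lambda$ of level $<i$. So there are unboundedly many $i\in I$ such that
$$\mathcal D^i_e=\mathcal O_e\cap\BbS_i\quad\text{for all }e\in\Lambda\text{ of level }<i.$$
Back in $V[G]$, fix such an $i$ so large that each $Z_\alpha$ is a term of $\Gamma^p$ for some $p\in G\cap\BbS_i$.

\begin{clm}
Let $r\in G\cap\BbS_i$, $L\in\Fr_i(r)$ and $\alpha<\omega_1$. Then $\Gamma^G$ forces that $x_e\in_\eta Z_\alpha$ for at most one $e\in L$.
\end{clm}

\begin{proof}
We use induction on the generation of $\Fr_i(r)$. For (F1), note that $x_{d_n}\in_\eta Z_\alpha$ holds only when $\alpha=n$. Let $e_m$, $K_m$ and $r_m$ be as in (F2), and let $l<m$. If $Z_\alpha\notin\mathcal Z(e_l)$, then $x_{e_l}\notin_\eta Z_\alpha$ is forced. Otherwise $Z_\alpha$ is a term of $\Gamma^{r_m}$, because $r_m\in G\cap\mathcal O_{e_l}$. By the inductive hypothesis and Lemma~\ref{l.embed}(2), $\Gamma^{r_m}$ forces that $x_e\in_\eta Z_\alpha$ for at most one $e\in K_m$. So $x_{e_m}\notin_\eta Z_\alpha$ is forced, by Lemma~\ref{l.limit}. In neither case can both points lie in $Z_\alpha$.
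\end{proof}

Given $\alpha$, use Lemma~\ref{l.level} to find $p\in G$ such that $i\in a^p$ and $Z_\alpha$ is a term of $\Gamma^{p\rest i}$. Then $k_i$ is a limit of $L^p_i\in\Fr_i(p\rest i)$ over $\Gamma^{p\rest i}$. By the Claim and Lemma~\ref{l.limit}, $x_{k_i}\notin_\eta Z_\alpha$ is forced. So \eqref{e.avoid} holds with $k=k_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Force with $\BbS$ and then with the ccc poset of $\Gamma^G$. Both steps preserve cofinalities, and the values of the cardinal characteristics are given by Lemmas~\ref{l.s}, \ref{l.b}, \ref{l.upper} and~\ref{l.lower}.
\end{proof}

\section{Concluding Remarks}

The following observation explains why the towers are needed. It is a version of the argument of Moore, Hru\v s\'ak and D\v zamonja \cite{MHD} that $\diamondsuit(\fb)$ implies $\fa=\aleph_1$.

\begin{prop}\label{p.matrix}
Suppose that every real belongs to a member of an increasing chain $\la V_\beta:\beta<\omega_1\ra$ of transitive models of ZFC, and that no ${}^\omega\omega\cap V_\beta$ is dominating. Then $\fa=\aleph_1$.
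\end{prop}

\begin{proof}
Start with infinite disjoint sets $B_n$, $n\in\omega$. For $\omega\leq\delta<\omega_1$, enumerate the sets chosen so far as $\la C_n:n\in\omega\ra$, and take $\beta\geq\delta$ such that this sequence is in $V_\beta$. Let $f$ be unbounded over $V_\beta$, and put
$$B_\delta=\bigcup_n\Big([0,f(n)]\setminus\bigcup_{m<n}C_m\Big).$$
Then $B_\delta$ is almost disjoint from every $C_m$. Suppose $Y\in V_\delta$ is a subset of $\omega$ which is not almost covered by finitely many $C_m$. The function $n\mapsto\min(Y\setminus(n\cup\bigcup_{m<n}C_m))$ is in $V_\beta$, so it lies below $f$ infinitely often, and $Y\cap B_\delta$ is infinite. It follows that $\{B_\delta:\delta<\omega_1\}$ is mad.
\end{proof}

Thus the model of Theorem~\ref{main} has no such chain, although $\fb=\aleph_1$ and $\fs$ is arbitrarily large.

Our method does not give $\fa>\aleph_2$. The proof of Lemma~\ref{l.cc} uses that there are only $\omega_2$ levels, and a level destroys only families which are complete below it. So we do not decide whether $\fb=\aleph_1$ is consistent with $\fa\geq\aleph_3$. In particular we do not decide whether it is consistent with $\fb<\fs<\fa$, or with $\fa$ having countable cofinality as in \cite{Br03,FT}. By a recent theorem of Pelayo G\'omez \cite{PG}, any such model must have $\mathfrak d>\aleph_1$.

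\end{document}
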